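\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{On Prime Sums of Arbitrary Sets and Sums of Sparse Sets of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a Brun--Titchmarsh inequality for sumsets. If $A$ and $B$ are arbitrary subsets of $\{1,\dots,N\}$ with $|A|\geq N^{1/2+\epsilon}$ and $|B|\geq2$, then the proportion of pairs $(a,b)$ with $a+b$ prime is $O_\epsilon(\log\log R/\log|B|)$, where $R=16N^2/(|A||B|)$. This determines the largest possible number of prime sums, up to a constant, whenever $|B|\geq N^\epsilon$. We deduce a lower bound for the sum of a sparse set of primes with an arbitrary set of integers, and a version of Freiman's theorem in the primes. These results come from an upper bound sieve which is valid on arbitrary Cartesian products, and in which the exponent $1/2$ is best possible. The proof combines the large sieve with a hypercontractive inequality.
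\end{abstract}

\section{Introduction}

A set of primes misses a residue class modulo every small prime, and this forces it to grow under addition. Using the transference method of Green and Green--Tao, Chipeniuk and Hamel \cite{CH} showed that if $A$ has relative density $\delta$ in the primes, then $A+A$ has upper density at least $\delta^{1+o(1)}$ as $\delta\to0$. The correct order is $\delta/\log\log(1/\delta)$, by work of Ramar\'e and Ruzsa \cite{RR}, and Matom\"aki \cite{Mat} found the asymptotic constant. Sparser sets of primes up to $N$ were studied by Cui, Li and Xue \cite{CLX} and by Zhao \cite{Zhao}. Zhao obtains the correct order when $\delta\gg(\log N)^{-1/2}\log\log N$. In general he proves $|A+A|\gg|A|\log N/\log(2/\delta)$, which is trivial once $|A|\leq N^{1-c}$.

Behind these results lies a question about arbitrary sets of integers. If $A$ consists of primes and $S=A+B$, then $s-b$ is prime for at least $|A||B|$ pairs $(s,b)\in S\times B$. Thus $S$ must be large, provided one knows that two sets can never have many prime sums or differences. For nonempty sets $A,B\subset[N]:=\{1,\dots,N\}$, write
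$$\pi(A,B):=|\{(a,b)\in A\times B: a+b\text{ is prime}\}|,\qquad R:=\frac{16N^2}{|A||B|}.$$
An upper bound for $\pi(A,B)$ was given by Balog, Rivat and S\'ark\"ozy \cite{BRS}. Mallesham \cite{Mal} found the optimal form of their bound for sets which are dense up to logarithms.

\begin{theorem}[Mallesham]\label{mallesham}
If $A,B\subset[N]$ and $|A||B|\gg N^2/(\log N)^2$, then
$$\pi(A,B)\ll|A||B|\frac{\log\log R}{\log N}.$$
\end{theorem}

Our main result requires only that one of the two sets be somewhat larger than $\sqrt N$.

\begin{theorem}\label{main}
Let $\epsilon>0$, and let $A,B\subset[N]$ satisfy $|A|\geq N^{1/2+\epsilon}$ and $|B|\geq2$. Then
\begin{equation}\label{mainbound}
\pi(A,B)\ll_\epsilon|A||B|\frac{\log\log R}{\log|B|}.
\end{equation}
The same bound holds for the number of pairs with $a-b$ prime.
\end{theorem}

\begin{remark}
The Brun--Titchmarsh inequality says that every translate of an interval $B$ contains $O(|B|/\log|B|)$ primes. By Theorem \ref{main} this is true of every set $B\subset[N]$, at the cost of a factor $\log\log N$, for all but $N^{1/2+\epsilon}$ of the translates $a+B$ with $a\in[N]$.
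\end{remark}

The usual example built from small primes shows that (\ref{mainbound}) is sharp when $|B|\geq N^\epsilon$. Fix sizes $N^\epsilon\leq n_2\leq n_1\leq N$ with $n_1\geq N^{1/2+\epsilon}$, and let $N$ be large. Let $W$ be the largest product of an initial segment of the primes with $W\leq N/n_2$, and let $B$ consist of $n_2$ multiples of $W$ in $[N]$. The set $A^*$ of elements of $[N]$ coprime to $W$ has size at most $2N\varphi(W)/W$, which is $O(N/\log\log R)$ by the estimates of Chebyshev and Mertens. For each $b\in B$ the set $A^*+b$ contains $\gg N/\log N$ primes. Take $A$ to be a superset of $A^*$ of size $n_1$ if there is one, and otherwise to be the $n_1$ elements of $A^*$ which occur in the most prime sums. Together with Theorem \ref{main} and the trivial bound $\pi(A,B)\ll|B|N/\log N$, this gives
$$\max_{|A|=n_1,\ |B|=n_2}\pi(A,B)\asymp_\epsilon\frac{n_2}{\log N}\min\{N,\ n_1\log\log R\}.$$
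We do not claim that the denominator $\log|B|$ is sharp when $|B|=N^{o(1)}$.

Returning to sets of primes, we obtain a sumset estimate in which the second summand is unrestricted.

\begin{theorem}\label{sumsets}
Let $\epsilon>0$, and let $A\subset[N]$ be a set of primes with $|A|\geq N^{1/2+\epsilon}$. Then every $B\subset[N]$ with $|B|\geq2$ satisfies
$$|A+B|\gg_\epsilon|A|\frac{\log|B|}{\log\log R}.$$
\end{theorem}

When $B=A$ and $\delta\leq(\log N)^{-1/3}$ we have $\log\log R\asymp\log\log(1/\delta)$. For denser sets of primes the results quoted above should be used instead. The freedom to choose $B$ leads to a description of the sets of primes whose sumset is nearly as small as possible.

\begin{theorem}\label{freiman}
Let $\epsilon>0$ and $K\geq1$. Let $N\geq16$, let $A\subset[N]$ be a set of primes with $|A|\geq N^{1/2+\epsilon}$, and put $M=|A|\log N/\log\log N$. If $|A+A|\leq KM$, then all but at most $N^\epsilon$ elements of $A$ lie in a generalized arithmetic progression of rank $O_{K,\epsilon}(1)$ and volume $O_{K,\epsilon}(M)$.
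\end{theorem}

Conversely, any subset of such a progression has a sumset of size $O_{K,\epsilon}(M)$. Note that the rank is bounded although the doubling constant $|A+A|/|A|$ tends to infinity with $N$.

The method is not confined to sums. The next theorem covers, for example, the primes $ab+1$ and $a^2+b^2$, and the twin primes $a+b$, $a+b+2$.

\begin{theorem}\label{polynomials}
Let $F_1,\dots,F_j\in\Z[x,y]$ be irreducible over $\mathbb{Q}$, pairwise non-proportional, and of positive degree in each variable. If $A,B\subset[N]$ both have at least $N^{1/2+\epsilon}$ elements, then the number of $(a,b)\in A\times B$ for which every $F_i(a,b)$ is prime is
$$\ll_{\epsilon,F_1,\dots,F_j}|A||B|\left(\frac{\log\log R}{\log N}\right)^j.$$
\end{theorem}

In particular, a set of $n\geq N^{1/2+\epsilon}$ primes up to $N$ contains $O_{\epsilon,k}(n^2(\log\log N/\log N)^{k-2})$ arithmetic progressions of length $k\geq3$.

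All of these statements follow from one sieve inequality. It says that, once the primes below $\log R$ are ignored, an arbitrary product set obeys the same upper bound as a box.

\begin{theorem}\label{sieve}
Let $\epsilon>0$ and $\kappa\geq1$. For each prime $p$ let $\Omega_p\subset(\Z/p\Z)^2$ have at most $\kappa$ points on each horizontal or vertical line. Let $A,B\subset[N]$ be nonempty, with $|A|\geq N^{1/2+\epsilon}$, and assume one of the following:

(a) $|B|\geq N^{1/2+\epsilon}$;

(b) for each $p$, the number of $x$ with $(x,y)\in\Omega_p$ does not depend on $y$.

\noindent
Then the number of $(a,b)\in A\times B$ whose reduction modulo $p$ lies outside $\Omega_p$ for every $p$ is
$$\ll_{\epsilon,\kappa}|A||B|\exp\Bigg(-\sum_{\log R<p\leq|B|}\frac{|\Omega_p|}{p^2}\Bigg).$$
\end{theorem}

Theorem \ref{sieve} is false for $\epsilon=0$. Let $A=B$ be the set of squares in $[N]$. Let $\Omega_p$ be the line $x+y=0$ when $p\equiv3\pmod4$, and let it be empty otherwise. Every pair $(u^2,v^2)$ with $u$ and $v$ coprime survives. This is a positive proportion of all pairs, whereas the theorem would give a proportion $O((\log\log N/\log N)^{1/2})$.

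The same threshold is familiar from the inverse Goldbach problem; see Elsholtz \cite{Els}, Green and Harper \cite{GH}, and the solution announced in \cite{OAI}, which we do not use. For the primes themselves we do not know whether Theorem \ref{main} extends to smaller sets. An extension to $|A|=|B|=N^{0.49}$ would answer a question of Green \cite{GrOpen}, who asks whether the sum of two sets of that size must contain a composite number.

The obstacle to sieving $A+B$ is that nothing is assumed about the distribution of either set in residue classes. We show that this distribution can always be recovered by partitioning $A$. One form of this fact is the following analogue of the Bombieri--Vinogradov theorem, in which the partition does not depend on $B$.

\begin{theorem}\label{BV}
For $\epsilon,K>0$ there are $c=c(\epsilon)>0$ and $C=C(\epsilon,K)$ such that the following holds for large $N$. Every $A\subset[N]$ with $|A|\geq N^{1/2+\epsilon}$ has a partition $A=A_0\cup A_1\cup\dots\cup A_I$ with $|A_0|\leq N^{-c}|A|$, and there are positive integers $q_i\leq N$, such that for every $i\geq1$ and every nonempty $B\subset[N]$,
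$$\sum_r\max_{x}\left|\frac{|\{(a,b)\in A_i\times B:a+b\equiv x\ (\mathrm{mod}\ r)\}|}{|A_i||B|}-\frac1r\right|\leq(\log N)^{-K}.$$
The sum is over the squarefree $r\leq\min\{|B|,N^c\}$ which are coprime to $q_i$ and have no prime factor up to $(\log N)^C$.
\end{theorem}

\section{Preliminaries and an outline of the proof}

We may assume that $\epsilon\leq1/4$, and that $N$ is large in terms of the fixed parameters. Implied constants may depend on $\epsilon$ and $\kappa$. We set
$$\sigma:=\epsilon/10,\qquad\eta:=1/2-8\sigma,$$
so that $\sigma\leq1/40$ and $3/10\leq\eta<1/2$. The letter $p$ denotes a prime, $\omega(r)$ is the number of prime factors of $r$, $\Z_r:=\Z/r\Z$, and $e(\theta):=\exp(2\pi i\theta)$. Expectations, inner products and norms of periodic functions are taken with respect to the uniform probability measure on a period.

We write $\cR(Q;q,w)$ for the set of squarefree $r\leq Q$ which are coprime to $q$ and have all their prime factors greater than $w$. It contains $1$. If $r$ lies in this set and $1\leq L\leq w^\sigma$, then $L^{\omega(r)}\leq r^\sigma$.

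A \emph{measure} is a finitely supported function $\mu:\Z\to[0,\infty)$, and $\widehat\mu(\theta):=\sum_n\mu(n)e(-\theta n)$. For squarefree $r$ define
$$f_r^\mu(x):=\sum_{a\in\Z_r^*}\widehat\mu(a/r)e(ax/r)=\sum_n\mu(n)c_r(x-n),$$
where $c_r(n)=\prod_{p|r}(p1_{p|n}-1)$ is the Ramanujan sum. The function $f_r^\mu$ is real. We put
\begin{equation}\label{Vdef}
V_\mu(r):=\sum_{a\in\Z_r^*}|\widehat\mu(a/r)|^2=\|f_r^\mu\|_2^2=\sum_x\mu(x)f_r^\mu(x).
\end{equation}
Fourier inversion and Plancherel's identity give
\begin{equation}\label{Udef}
r\mu(x+r\Z)=\sum_{s|r}f_s^\mu(x),\qquad U_\mu(r):=r\sum_{x\in\Z_r}\mu(x+r\Z)^2=\sum_{s|r}V_\mu(s).
\end{equation}
We use the large sieve \cite{MV} in its dual form. If the points $\theta_j$ are $\Delta$-separated modulo $1$ and $t$ runs over $L$ consecutive integers, then
\begin{equation}\label{LS}
\sum_t\Big|\sum_j\gamma_je(\theta_jt)\Big|^2\leq(L+\Delta^{-1})\sum_j|\gamma_j|^2.
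\end{equation}

\bigskip

The proof runs as follows. If $\mu$ is the uniform probability measure on $A$, the large sieve bounds $\sum_{r\leq Q}V_\mu(r)$ by $(N+Q^2)/|A|$. This is smaller than $Q$ by a power when $Q$ is near $\sqrt N$. A sieve needs such a saving at every scale, down to a power of $\log R$. In Section 3 we obtain it on the pieces of a partition of $A$, by applying (\ref{LS}) to a high power of $\sum_rf_r^\mu$.

The moments which arise are handled by a form of the hypercontractive inequality of Keevash, Lifshitz, Long and Minzer \cite{KLLM}, which we prove for completeness. The induction in which we use it is modelled on the level-$d$ inequality of Keller, Lifshitz and Marcus \cite{KLM} and its arithmetic version due to Green and Sawhney \cite{GS}. For a set of density $\alpha$, the inequality of \cite{GS} applies to products of moduli of size at most $N^{1/(32\log(1/\alpha))}$, which is bounded when $\alpha=N^{-c}$. We allow the density on a residue class to grow by a power of the modulus, and we choose the moment according to the scale. These changes give an estimate for all sets down to the square root threshold.

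In Section 4 we apply Selberg's sieve to a product of two measures, expanding the majorant in the manner of the enveloping sieve of \cite{RR}. A small set $B$ is treated by the counting argument behind Gallagher's larger sieve \cite{Gal}. The idea of using the large sieve on one summand and the larger sieve on the other is due to Elsholtz \cite{Els}. In Section 5 we sum over the pieces to prove Theorem \ref{sieve}, and obtain Theorems \ref{main}, \ref{polynomials} and \ref{BV}. Theorems \ref{sumsets} and \ref{freiman} are proved in Section 6.

\section{Uniformity of large sets in residue classes}

This section is devoted to the following decomposition.

\begin{proposition}\label{partition}
Let $A\subset[N]$ with $|A|\geq N^{1/2+\epsilon}$. There are a partition $A=A_0\cup A_1\cup\dots\cup A_I$, positive integers $q_1,\dots,q_I\leq N$, and real numbers $4N/|A|=T_1\leq\dots\leq T_I\leq4N$ with the following properties.

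(i) $|A_0|\leq N^{-\sigma}|A|$ and $\sum_{i\geq1}|A_i|(T_i/T_1)^{1/2}\leq2|A|$.

(ii) $q_i\leq T_i^4$ for each $i\geq1$.

(iii) Let $i\geq1$ and let $\mu$ be the uniform probability measure on $A_i$. If $w^\sigma\geq48\log T_i$ and $1\leq Q\leq N^{\sigma^2}$, then
$$\sum_{r\in\cR(Q;q_i,w)}V_\mu(r)\leq Q^{1-6\sigma}.$$
\end{proposition}

We need two lemmas. Let $W$ be squarefree, and identify $\Z_W$ with $\prod_{p|W}\Z_p$. For $r|W$, call a function on $\Z_W$ \emph{primitive modulo $r$} if it depends only on the coordinates $p|r$ and has mean zero in each of them separately. The function $f_r^\mu$ is an example.

\begin{lemma}\label{hyper}
Let $F=\sum_{r|W}F_r$, where $F_r:\Z_W\to\mathbb{R}$ is primitive modulo $r$, and $F_r=0$ whenever $\omega(r)>m$. For $d|W$ put
$$S_d(x):=\Bigg(\sum_{r:\,d|r}\ \E\big(|F_r(y)|^2:y\equiv x\ (\mathrm{mod}\ d)\big)\Bigg)^{1/2}.$$
Then for every positive integer $k$,
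$$\|F\|_{2k}\leq(4k)^m\max_{d,x}S_d(x).$$
\end{lemma}

\begin{proof}
Let $\rho=1/(2k)$. Let $u$ be a vector in a real Hilbert space $\mathcal H$, and let $Z$ be a random vector in $\mathcal H$ with finitely many values and mean zero. We first show that
\begin{equation}\label{onedim}
\E|u+\rho Z|^{2k}\leq\big(\E|u+Z|^2\big)^k+\E|Z|^{2k}.
\end{equation}
Expand $(|u|^2+2\rho\langle u,Z\rangle+\rho^2|Z|^2)^k$ in powers of $\rho$. The linear term has mean zero. For $j\geq2$ the term in $\rho^j$ has absolute value at most
$$\binom{2k}{j}\rho^j|u|^{2k-j}|Z|^j\leq\frac1{j!}\big(|u|^{2k-2}|Z|^2+|Z|^{2k}\big).$$
Since $\sum_{j\geq2}1/j!<1$, the left side of (\ref{onedim}) is at most $|u|^{2k}+|u|^{2k-2}\E|Z|^2+\E|Z|^{2k}$. This proves (\ref{onedim}), because $\E|u+Z|^2=|u|^2+\E|Z|^2$.

Next we claim that
\begin{equation}\label{tensor}
\E\Big|\sum_{r|W}\rho^{\omega(r)}F_r\Big|^{2k}\leq\sum_{d|W}\E S_d^{2k}
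\end{equation}
for primitive functions $F_r$ with values in any $\mathcal H$. We use induction on $\omega(W)$, the case $W=1$ being an equality. Write $W=pW'$ and $x=(x_p,x')$, and set
$$u(x')=\sum_{r|W'}\rho^{\omega(r)}F_r(x'),\qquad Z(x_p,x')=\sum_{r|W'}\rho^{\omega(r)}F_{pr}(x_p,x').$$
By (\ref{onedim}) in the variable $x_p$, the left side of (\ref{tensor}) is at most
$$\E_{x'}\big(\E_{x_p}|u+Z|^2\big)^k+\E_{x_p}\E_{x'}|Z|^{2k}.$$
For the first term, apply the induction hypothesis to the functions $F_r+F_{pr}$, regarded as functions on $\Z_{W'}$ with values in $L^2(\Z_p;\mathcal H)$. Since $\E_{x_p}|F_r+F_{pr}|^2=|F_r|^2+\E_{x_p}|F_{pr}|^2$, the resulting bound is $\sum_{d|W'}\E S_d^{2k}$. For the second term, fix $x_p$ and apply the induction hypothesis to the functions $F_{pr}(x_p,\cdot)$. After averaging over $x_p$, the bound is $\sum_{d|W'}\E S_{pd}^{2k}$. This proves (\ref{tensor}).

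Finally, let $S=\max_{d,x}S_d(x)$ and apply (\ref{tensor}) to the functions $\rho^{-\omega(r)}F_r$. We obtain
$$\|F\|_{2k}^{2k}\leq(2k)^{2km}S^{2k-2}\sum_{d|W}\E S_d^2.$$
The last sum equals $\sum_r2^{\omega(r)}\|F_r\|_2^2\leq2^mS_1^2\leq2^mS^2$, and the lemma follows.
\end{proof}

Fix $T\geq4$. For a positive integer $q$ and a real $Q\geq1$, we say that a measure $\mu$ is \emph{$(q,Q)$-spread} if the following hold.

\smallskip
(S1) $Q\leq(N/q)^\sigma$, and $\mu$ is supported in the intersection of $[N]$ with one class modulo $q$.

(S2) $\mu(x+\ell\Z)\leq\ell^{\eta-1}$ for all $x$ and all positive integers $\ell\leq Q$ coprime to $q$.

(S3) $\mu(x)\leq(q/N)\min\{T,(N/q)^\eta\}$ for all $x$.
\smallskip

\noindent
Taking $\ell=1$ in (S2) shows that $\mu$ has total mass at most $1$.

\begin{lemma}\label{spread}
If $\mu$ is $(q,Q)$-spread and $w^\sigma\geq48\log T$, then
$$\sum_{r\in\cR(Q;q,w)}V_\mu(r)\leq Q^{2\beta},\qquad\text{where }\beta:=\eta+5\sigma=\tfrac12-3\sigma.$$
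\end{lemma}

\begin{proof}
We use induction on the least integer $j$ with $Q<2^j$, for all $q$ and $\mu$ at once. Write $\cR=\cR(Q;q,w)$, and let $V$ be the sum to be estimated. If $\cR=\{1\}$, which includes the case $Q<2$, then $V=\mu(\Z)^2\leq1$. Otherwise let $m\geq1$ be the largest value of $\omega(r)$ on $\cR$, so that $w^m\leq Q$, and put
$$F=\sum_{r\in\cR}f_r^\mu.$$

\smallskip\noindent
{\bf From $V$ to a moment of $F$.} Let $L=N/q$ and
$$k=\min\left\{\left\lfloor\frac{\log L}{2\log Q}\right\rfloor,\ \lceil\log T\rceil\right\}.$$
By (S1) the first entry is at least $1/(4\sigma)$. Hence $1\leq k\leq2\log T$ and $Q^{2k}\leq L$.

The function $F^k$ is a trigonometric polynomial. Its frequencies are rationals whose denominators are at most $Q^k$ and coprime to $q$. They remain distinct modulo $1$ after multiplication by $q$, and are then $Q^{-2k}$-separated. The support of $\mu$ lies in a progression with difference $q$ and at most $2L$ terms. By (\ref{LS}), the sum of $F^{2k}$ over this progression is at most $3L\|F\|_{2k}^{2k}$. Now (\ref{Vdef}), H\"older's inequality and (S3) give
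$$V=\sum_x\mu(x)F(x)\leq\Big(\sum_x\mu(x)F(x)^{2k}\Big)^{1/(2k)}\leq\big(3\min\{T,L^\eta\}\big)^{1/(2k)}\|F\|_{2k}.$$
If $k=\lceil\log T\rceil$ then $T^{1/(2k)}\leq\sqrt3$. Otherwise $L<Q^{2k+2}$ and $k\geq1/(4\sigma)$, so that $L^{\eta/(2k)}\leq Q^{\eta+4\sigma}$. In both cases
\begin{equation}\label{Vmoment}
V\leq3Q^{\eta+4\sigma}\|F\|_{2k}.
\end{equation}

\smallskip\noindent
{\bf Estimating the moment.} We apply Lemma \ref{hyper}, with $W$ the product of the primes in $\cR$. We have $S_1=V^{1/2}$, and $S_d=0$ if $d\notin\cR$. Fix $d\in\cR$ with $d>1$, and fix $x$. For $\ell|d$ define
$$\mu_\ell:=\ell^{1-\eta}\mu1_{x+\ell\Z}.$$
This measure is $(q\ell,Q/d)$-spread. Condition (S1) holds because $(\ell,q)=1$ and $1\leq Q/d\leq(N/(q\ell))^\sigma$. Condition (S2) for a modulus $\ell'$ follows from (S2) for $\mu$ and the modulus $\ell\ell'\leq Q$. For (S3), we have
$$\mu_\ell(n)\leq\frac{q\ell}{N}\min\left\{T\ell^{-\eta},\Big(\frac N{q\ell}\Big)^\eta\right\}.$$

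The multiples of $d$ in $\cR$ are the numbers $ds$ with $s\in\cR(Q/d;qd,w)$, and this set is contained in $\cR(Q/d;q\ell,w)$. If $y\equiv x\pmod d$, then expanding $c_d$ gives
$$f_{ds}^\mu(y)=\sum_n\mu(n)c_d(x-n)c_s(y-n)=\sum_{\ell|d}(-1)^{\omega(d/\ell)}\ell^\eta f_s^{\mu_\ell}(y).$$
As $y$ runs over its class modulo $d$, it is uniformly distributed modulo $s$. By the triangle inequality and the induction hypothesis, which applies since $Q/d\leq Q/2$,
$$S_d(x)\leq\sum_{\ell|d}\ell^\eta\Bigg(\sum_{s\in\cR(Q/d;q\ell,w)}V_{\mu_\ell}(s)\Bigg)^{1/2}\leq2^md^\eta(Q/d)^\beta\leq2^mQ^\beta.$$
Lemma \ref{hyper} therefore gives $\|F\|_{2k}\leq(8k)^m\max\{V^{1/2},Q^\beta\}$.

\smallskip
Since $3(8k)^m\leq(48\log T)^m\leq w^{\sigma m}\leq Q^\sigma$, substitution in (\ref{Vmoment}) yields
$$V\leq Q^\beta\max\{V^{1/2},Q^\beta\}.$$
Whichever term is the larger, $V\leq Q^{2\beta}$.
\end{proof}

It remains to cut $A$ into spread pieces. We do this greedily, as in the spread approximation method of Kupavskii and Zakharov \cite{KZ}.

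\begin{proof}[Proof of Proposition \ref{partition}]
Suppose that $A_1,\dots,A_{i-1}$ have been chosen, and let $A^{(i)}$ be the rest of $A$. If $|A^{(i)}|\leq N^{-\sigma}|A|$, put $A_0=A^{(i)}$ and stop. Otherwise $|A^{(i)}|\geq N^{1/2+9\sigma}=N^{1-\eta+\sigma}$. In that case choose a residue class $x+q\Z$, with $1\leq q\leq N$, which maximizes
$$q^{1-\eta}|A^{(i)}\cap(x+q\Z)|.$$
Set $A_i=A^{(i)}\cap(x+q\Z)$, $q_i=q$ and $T_i=4N/|A^{(i)}|$. Comparison with the modulus $1$ shows that
\begin{equation}\label{piece}
\frac{2N}q\geq|A_i|\geq q^{\eta-1}|A^{(i)}|\geq N^\sigma\Big(\frac Nq\Big)^{1-\eta}.
\end{equation}
It follows that $q^\eta\leq T_i$, which gives (ii). It also follows that $(N/q)^\eta\geq N^\sigma/2$, and so $N/q\geq N^{2\sigma}/4\geq N^\sigma$.

Let $\mu$ be the uniform probability measure on $A_i$, let $T=T_i$, and let $1\leq Q\leq N^{\sigma^2}$. We have just verified (S1). If $\ell\leq Q$ is coprime to $q$, then $q\ell\leq N$, and (S2) follows from the maximality of the chosen class. By (\ref{piece}), $|A_i|$ is at least $|A^{(i)}|/q$ and at least $(N/q)^{1-\eta}$, which gives (S3). Thus (iii) follows from Lemma \ref{spread}.

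For (i), observe that $|A_i||A^{(i)}|^{-1/2}\leq2(|A^{(i)}|^{1/2}-|A^{(i+1)}|^{1/2})$. Now sum over $i$ and use $T_i/T_1=|A|/|A^{(i)}|$.
\end{proof}

\section{Sieving a product of two measures}

Let the sets $\Omega_p$ be as in Theorem \ref{sieve}, and put $g(p):=|\Omega_p|/p^2\leq\kappa/p$. Let $\mathcal S\subset\Z^2$ be the set of pairs which avoid every $\Omega_p$. Given $\cR=\cR(Q;q,w)$, we consider two conditions on measures:
\begin{align}
\sum_{r\in\cR}V_\mu(r)r^{4\sigma-1}&\leq1/\sigma,\label{strong}\\
\sum_{r\in\cR}U_\nu(r)r^{-1-2\sigma}&\leq3/\sigma.\label{weak}
\end{align}
By partial summation, the measure in Proposition \ref{partition}(iii) satisfies (\ref{strong}) whenever $q_i|q$, for $w$ and $Q$ in the ranges given there. Our aim in this section is the following bound.

\begin{proposition}\label{selberg}
Let $Q\geq1$ and $w^\sigma\geq12\kappa$. Let $\mu$ and $\nu$ be probability measures, and suppose that $\mu$ satisfies (\ref{strong}). Suppose either that $\nu$ also satisfies (\ref{strong}), or that $\nu$ satisfies (\ref{weak}) and condition (b) of Theorem \ref{sieve} holds. Then
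$$(\mu\times\nu)(\mathcal S)\ll\exp\Bigg(-\sum_{w<p\leq Q,\ p\nmid q}g(p)\Bigg).$$
\end{proposition}

Before proving it, we check that (\ref{weak}) holds for every set, with no need for a partition.

\begin{lemma}\label{larger}
Let $\nu$ be the uniform probability measure on a nonempty set $B\subset[N]$. If $1\leq Q\leq|B|$ and $w^\sigma\geq1+\log N$, then $\nu$ satisfies (\ref{weak}).
\end{lemma}

\begin{proof}
A nonzero integer of absolute value less than $N$ has at most $\log N$ prime factors greater than $w$. Each $r\in\cR$ has at most $\log Q/\log w$ prime factors. Such an integer therefore has at most $(1+\log N)^{\log Q/\log w}\leq Q^\sigma$ divisors in $\cR$. Separating the terms with $b=b'$, we find
$$\sum_{r\in\cR}U_\nu(r)=\frac1{|B|^2}\sum_{b,b'\in B}\ \sum_{r\in\cR,\ r|b-b'}r\leq\frac{Q^2}{|B|}+Q^{1+\sigma}\leq2Q^{1+\sigma}.$$
The same holds for every smaller value of $Q$, and (\ref{weak}) follows by partial summation.
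\end{proof}

\begin{proof}[Proof of Proposition \ref{selberg}]
For $p>w$ we have $g(p)\leq1/2$. Define
$$h(p):=\frac{g(p)}{1-g(p)}\in[0,1],\qquad\psi_p(x,y):=\frac{g(p)-1_{\Omega_p}(x,y)}{1-g(p)},$$
and extend both multiplicatively to $r\in\cR$. The function $\psi_p$ has mean zero on $\Z_p^2$. It equals $-1$ on $\Omega_p$ and $h(p)$ elsewhere, so that
\begin{equation}\label{square}
\psi_p^2=h(p)+(h(p)-1)\psi_p.
\end{equation}
Let $\mathcal D=\cR(\sqrt Q;q,w)$, and put
$$\Psi=\sum_{d\in\mathcal D}\psi_d,\qquad G=\sum_{d\in\mathcal D}h(d).$$
Then $\Psi=G$ on $\mathcal S$. For $d,d'\in\mathcal D$, (\ref{square}) gives
$$\psi_d\psi_{d'}=\sum_{\ell\ell'=(d,d')}h(\ell)\prod_{p|\ell'}(h(p)-1)\cdot\psi_{[d,d']/\ell}.$$
Given $\ell\in\mathcal D$ and $r=[d,d']/\ell$, there are at most $3^{\omega(r)}$ possible pairs $d,d'$. Hence $\Psi^2=\sum_{r\in\cR}\gamma_r\psi_r$ with $|\gamma_r|\leq3^{\omega(r)}G$. Writing $E_r=\sum_{x,y}\mu(x)\nu(y)\psi_r(x,y)$, we conclude that
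\begin{equation}\label{majorant}
(\mu\times\nu)(\mathcal S)\leq\frac1G\sum_{r\in\cR}3^{\omega(r)}|E_r|.
\end{equation}

\smallskip\noindent
{\bf The sum over $r$.} Define an operator on $L^2(\Z_r)$ by $K_ru(x)=\E_y\psi_r(x,y)u(y)$. Each row and column of $\Omega_p$ has at most $\kappa$ points, so Schur's test gives $\|K_p\|\leq4\kappa/p$. Since $K_r$ is the tensor product of the $K_p$ with $p|r$,
$$3^{\omega(r)}\|K_r\|\leq(12\kappa)^{\omega(r)}r^{-1}\leq r^{\sigma-1}.$$
By (\ref{Udef}),
\begin{equation}\label{expand}
E_r=\sum_{s|r}\sum_{t|r}\langle f_s^\mu,K_rf_t^\nu\rangle.
\end{equation}

Suppose first that (b) and (\ref{weak}) hold. Then $\psi_p(x,y)$ has mean zero in $x$ for each $y$, so only the terms with $s=r$ survive in (\ref{expand}). The function $\sum_{t|r}f_t^\nu$ has $L^2$ norm $U_\nu(r)^{1/2}$. By Cauchy--Schwarz, (\ref{strong}) and (\ref{weak}),
\begin{equation}\label{CS}
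\sum_{r\in\cR}3^{\omega(r)}|E_r|\leq\sum_{r\in\cR}r^{\sigma-1}V_\mu(r)^{1/2}U_\nu(r)^{1/2}\leq2/\sigma.
\end{equation}

Suppose instead that both measures satisfy (\ref{strong}). A term of (\ref{expand}) vanishes if some $p|r$ divides neither $s$ nor $t$, because $\psi_p$ has mean zero. Only the terms with $[s,t]=r$ remain, and so
$$\sum_{r\in\cR}3^{\omega(r)}|E_r|\leq\sum_{s,t\in\cR}(s,t)(st)^{\sigma-1}V_\mu(s)^{1/2}V_\nu(t)^{1/2}.$$
We use the inequality $2V_\mu(s)^{1/2}V_\nu(t)^{1/2}\leq(s/t)^{2\sigma}V_\mu(s)+(t/s)^{2\sigma}V_\nu(t)$. For $s\in\cR$ we have
$$\sum_{t\geq1}(s,t)t^{-1-\sigma}\leq2^{\omega(s)}\zeta(1+\sigma)\ll s^\sigma.$$
The terms containing $V_\mu$ therefore contribute $\ll\sum_sV_\mu(s)s^{4\sigma-1}\ll1$, and the others are symmetric. In both cases the sum in (\ref{majorant}) is $O(1)$.

\smallskip\noindent
{\bf The size of $G$.} Let $c>0$ be small in terms of $\kappa$, and let $\mathcal P$ be the set of primes $w<p\leq Q^c$ not dividing $q$. Form a random squarefree integer by including each $p\in\mathcal P$ independently with probability $g(p)$. A product $d$ of such primes occurs with probability $h(d)\prod_{p\in\mathcal P}(1-g(p))$. The mean of $\log d$ is at most $\kappa\sum_{p\leq Q^c}(\log p)/p\leq\frac14\log Q$. By Markov's inequality $d\in\mathcal D$ with probability at least $1/2$, whence
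$$G\geq\frac12\prod_{p\in\mathcal P}(1-g(p))^{-1}\geq\frac12\exp\Big(\sum_{p\in\mathcal P}g(p)\Big).$$
Since $\sum_{Q^c<p\leq Q}g(p)\ll1$, the proposition follows from (\ref{majorant}).
\end{proof}

\section{Completion of the proofs of the sieve theorems}

\begin{proof}[Proof of Theorem \ref{sieve}]
Put $Q=|B|^{\sigma^2}$ and
$$\Pi=\exp\Bigg(-\sum_{\log R<p\leq|B|}g(p)\Bigg).$$
As $\Pi\gg(\log N)^{-\kappa}$, we may discard $O(N^{-\sigma}|A||B|)$ pairs.

We first compare $\Pi$ with the bound in Proposition \ref{selberg}. Suppose that
\begin{equation}\label{choice}
X\geq R,\qquad q\leq X^4,\qquad w=(48\kappa\log X)^{1/\sigma}.
\end{equation}
By Mertens' estimate, the sum of $1/p$ over $\log R<p\leq w$ is at most $\log(\log\log X/\log\log R)+O(1)$, and the sum over $Q<p\leq|B|$ is $O(1)$. The sum over the primes $p>w$ dividing $q$ is at most $(\log q)/w\ll1$. Therefore
\begin{equation}\label{compare}
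\exp\Bigg(-\sum_{w<p\leq Q,\ p\nmid q}g(p)\Bigg)\ll\Pi\left(\frac{\log\log X}{\log\log R}\right)^\kappa\ll\Pi\left(\frac XR\right)^{1/2}.
\end{equation}
Apply Proposition \ref{partition} to $A$, obtaining $A_i$, $q_i$ and $T_i$.

Suppose that $|B|\geq N^{1/2+\epsilon}$. Apply the same proposition to $B$, obtaining $B_j$, $q_j'$ and $T_j'$, and note that $T_1T_1'=R$. For $i,j\geq1$ take $X=T_iT_j'$, $q=q_iq_j'$, and $w$ as in (\ref{choice}). The uniform measures on $A_i$ and $B_j$ both satisfy (\ref{strong}). By Proposition \ref{selberg} and (\ref{compare}),
$$|\mathcal S\cap(A_i\times B_j)|\ll\Pi\,|A_i|(T_i/T_1)^{1/2}\,|B_j|(T_j'/T_1')^{1/2}.$$
We sum over $i$ and $j$ using Proposition \ref{partition}(i), and discard the pairs with $a\in A_0$ or $b\in B_0$. This gives the theorem.

Suppose now that $|B|<N^{1/2+\epsilon}$, so that (b) holds and $R\geq N^{1/4}$. For $i\geq1$ take $X=16N^2$, $q=q_i$, and $w$ as in (\ref{choice}). The uniform measure on $A_i$ satisfies (\ref{strong}), and that on $B$ satisfies (\ref{weak}) by Lemma \ref{larger}. Since $\log\log X\ll\log\log R$, Proposition \ref{selberg} and the first inequality in (\ref{compare}) give $|\mathcal S\cap(A_i\times B)|\ll\Pi|A_i||B|$. Summing over $i$ finishes the proof.
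\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a choice of sign. For $p\leq N^{1/4}$ let $\Omega_p$ be the line $x\pm y=0$, and for larger $p$ let it be empty. Condition (b) holds, with $\kappa=1$. At most $N^{1/4}|B|$ pairs make $a\pm b$ a prime up to $N^{1/4}$, and these are negligible. Every other pair with $a\pm b$ prime lies in $\mathcal S$. By Mertens' estimate,
$$\exp\Bigg(-\sum_{\log R<p\leq\min\{|B|,N^{1/4}\}}\frac1p\Bigg)\ll\frac{\log\log R}{\log|B|},$$
which is also true when the range of summation is empty. Now apply Theorem \ref{sieve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polynomials}]
Let $F=F_1\cdots F_j$, and allow constants to depend on $F$. No nonconstant factor of $F$ depends on $x$ alone, so the coefficients of $F$ as a polynomial in $y$ have no common factor in $\mathbb{Q}[x]$. They therefore have no common zero modulo any large prime. The same is true with $x$ and $y$ exchanged. For a large constant $p_0$, let $\Omega_p$ be the zero set of $F$ modulo $p$ when $p_0<p\leq N^{1/4}$, and let it be empty otherwise. Then Theorem \ref{sieve}(a) applies with $\kappa=\deg F$.

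Let $k_i$ be the field of definition of an absolutely irreducible component of the curve $F_i=0$. For large $p$, the number $n_p$ of absolutely irreducible components of $F=0$ defined over $\mathbb{F}_p$ is the total number of primes of degree one above $p$ in $k_1,\dots,k_j$. By the Lang--Weil estimate \cite{LW}, $F$ has $n_pp+O(\sqrt p)$ zeros modulo $p$. By the prime ideal theorem, $\sum_{p_0<p\leq z}n_p/p=j\log\log z+O(1)$ for $z\geq2$. Hence
$$|\mathcal S\cap(A\times B)|\ll|A||B|(\log\log R/\log N)^j.$$

It remains to count the pairs for which some $F_i(a,b)$ is a prime up to $N^{1/4}$. The polynomial $F_i(x,b)$ is nonconstant for all but $O(1)$ values of $b$. There are thus $O(N^{1/4}|B|+|A|)$ such pairs, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BV}]
Use the partition of Proposition \ref{partition}. Take $c=\sigma^2$, $w=(\log N)^{(K+2)/\sigma}$, $Q=\min\{|B|,N^c\}$ and $\cR=\cR(Q;q_i,w)$. Let $\mu$ and $\nu$ be the uniform probability measures on $A_i$ and $B$. They satisfy (\ref{strong}) and (\ref{weak}) respectively. By Fourier inversion and Cauchy--Schwarz, the term indexed by $r$ in the theorem is at most
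$$\frac1r\sum_{s|r,\ s>1}V_\mu(s)^{1/2}V_\nu(s)^{1/2}.$$
Here $s>w$ and $V_\nu(s)\leq U_\nu(s)$. The sum over $r\in\cR$ is therefore at most
$$(1+\log N)w^{-\sigma}\sum_{s\in\cR}s^{\sigma-1}V_\mu(s)^{1/2}U_\nu(s)^{1/2}.$$
The last sum is at most $2/\sigma$, as in (\ref{CS}), and so the total is $O((\log N)^{-K-1})$.
\end{proof}

\section{Sumsets of sparse sets of primes}

\begin{proof}[Proof of Theorem \ref{sumsets}]
Let $S=A+B\subset[2N]$, so that $|S|\geq|A|\geq(2N)^{1/2+\epsilon/2}$. The $|A||B|$ pairs $(a+b,b)\in S\times B$ are distinct, and each has a prime difference. Theorem \ref{main} gives
$$|A||B|\ll|S||B|\frac{\log\log(4R)}{\log|B|},$$
which is the required bound.
\end{proof}

For Theorem \ref{freiman}, recall that a generalized arithmetic progression of rank $d$ and volume $L_1\cdots L_d$ is a set of the form $\{v_0+\sum_{i=1}^dx_iv_i:x_i\in\Z,\ 0\leq x_i<L_i\}$. Let $E(X,Y)$ be the number of solutions of $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. The Balog--Szemer\'edi--Gowers theorem and Freiman's theorem (see Chapters 2 and 5 of \cite{TV}) together give the following. If $H\subset\Z$ is finite and $E(H,H)\geq c|H|^3$, then some generalized arithmetic progression of rank $O_c(1)$ and volume $O_c(|H|)$ contains $\gg_c|H|$ elements of $H$. We apply this to the set of popular differences of $A$.

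\begin{proof}[Proof of Theorem \ref{freiman}]
Constants may now depend on $K$. Write $n=|A|$, $u=\log N/\log\log N$ and $S=A+A$, so that $M=nu$. Let $r(h)=|A\cap(A+h)|$. We have $\sum_hr(h)=n^2$, and by Cauchy--Schwarz
\begin{equation}\label{energy}
\sum_hr(h)^2=E(A,A)\geq\frac{n^4}{|S|}\geq\frac{n^3}{Ku}.
\end{equation}

\smallskip\noindent
{\bf There are many popular differences.} Let $H_1$ be the set of $h\in[N]$ with $r(h)>Cn/u$. Then $\pi(H_1,A)\geq C|H_1|n/u$. If $C$ is a large enough constant, Theorem \ref{main} with $\epsilon/2$ in place of $\epsilon$ forces $|H_1|<N^{1/2+\epsilon/2}\leq nN^{-\epsilon/2}$. The integers $h$ with $r(h)>Cn/u$ therefore contribute at most $(2|H_1|+1)n^2\leq n^3/(4Ku)$ to (\ref{energy}). Put
$$H=\{h:r(h)\geq n/(4Ku)\}.$$
The integers outside $H$ also contribute at most $n^3/(4Ku)$. Hence $|H|(Cn/u)^2\geq n^3/(2Ku)$. Since $|H|\leq4Knu$, we have $|H|\asymp M$.

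\smallskip\noindent
{\bf Finding a progression.} We use the inclusion
$$A+(A\cap(A+h))\subset S\cap(S+h)$$
of Katz and Koester \cite{KK}. For $h\in H$, the left side has $\gg M$ elements by Theorem \ref{sumsets}. So there are $\gg M^2$ pairs $(s,h)\in S\times H$ with $s+h\in S$. Since $|S|\ll M$, Cauchy--Schwarz gives $E(S,H)\gg M^3$. Also $E(S,H)^2\leq E(S,S)E(H,H)$ and $E(S,S)\leq|S|^3$, and so $E(H,H)\gg M^3$.

There is therefore a progression $P$ of rank $O(1)$ and volume $O(M)$ with $|P\cap H|\gg M$. Now
$$\sum_{a\in A}|A\cap(a+P)|=\sum_{h\in P}r(h)\gg n^2,$$
so for some $a_0\in A$ the set $A'=A\cap(a_0+P)$ has $\gg n$ elements.

\smallskip\noindent
{\bf Covering $A$.} As in Ruzsa's covering argument, choose a maximal set $Z\subset A$ for which the translates $z+P$ are disjoint. Then $A\subset Z+P-P$, so $A$ is a disjoint union of sets $B_z\subset z+P-P$ with $z\in Z$. If $x\in A'+B_z$, then
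$$z+P\subset x-a_0+P+P-P-P.$$
The set on the right has $O(M)$ elements, while $|P|\gg M$. Each $x$ thus lies in $O(1)$ of the sets $A'+B_z$. These are subsets of $S$, and so
$$\sum_{z\in Z}|A'+B_z|\ll|S|\ll nu.$$
Each nonempty $B_z$ contributes $\gg n$ to this sum, so there are $O(u)$ of them. By Theorem \ref{sumsets} applied to $A'$, each $B_z$ with at least $N^{\epsilon/2}$ elements contributes $\gg nu$, so there are $O(1)$ of these. Apart from $O(uN^{\epsilon/2})\leq N^\epsilon$ elements, $A$ is therefore covered by $O(1)$ translates of $P-P$. Adjoining one generator for each translate gives a single progression of rank $O(1)$ and volume $O(M)$ which contains them all.
\end{proof}

\end{document}
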